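# Non-asymptotic Gaussian equivalence and the minimax covariance in linear regression with symmetric log-concave noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the linear model $Y=X\beta+\varepsilon$ with independent errors having known symmetric log-concave densities $f_i$ and distribution functions $F_i$. Let $S_i$ be the value of $F_i(1-F_i)/f_i$ at an independent copy of $\varepsilon_i$. We prove that this model is equivalent, up to a universal constant, to the Gaussian linear model with observed noise levels $S_i$: for every design, every log-concave prior and every square integrable function of $\beta$, the two Bayes risks are within a constant factor of each other. It follows that the minimax covariance matrix satisfies
$$\Sigma^*\asymp \mathbb E\big(X^\top \operatorname{diag}(S)^{-2}X\big)^{-1}$$
in the positive semidefinite order. There are no logarithmic factors and no conditions on $n$, $p$ or $X$ beyond identifiability. The formula gives the minimax risk for every quadratic loss and the optimal length of a confidence interval for every linear functional, including when the Fisher information is infinite. We also show that the symmetry assumption cannot be dropped.

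## 1. Introduction

This paper determines how accurately the coefficients of a linear model can be estimated from a finite sample when the noise is not Gaussian. We observe
$$Y_i=x_i^\top\beta+\varepsilon_i,\qquad i\in[n],\tag{1}$$
where the $x_i\in\mathbb R^p$ are the rows of a fixed matrix $X$ and the errors are independent. Random designs are covered by conditioning.

For Gaussian errors, the matrix $\sigma^2(X^\top X)^{-1}$ gives the optimal risk for every quadratic loss. For other errors, classical theory gives two bounds: least squares from above and the Cramér–Rao inequality from below. They can be arbitrarily far apart. For uniform noise the Cramér–Rao bound is zero, and the Chebyshev estimator converges at rate $1/n$ when $p$ is fixed.

Yi and Neykov (2024) began the non-asymptotic study of uniform noise in growing dimension. They bounded the error of every estimator in the feasible polytope by $C_p/n$, with $C_p$ depending on the dimension and the design law. They also raised the questions of the optimal dependence on the dimension, the risk of the centroid of the polytope, and inference. Behind these lies a general question: what replaces $\sigma^2(X^\top X)^{-1}$? We answer it, up to universal constants, for every design and all symmetric log-concave errors.

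### 1.1. Related work and contributions

For fixed $p$, non-regular models have an asymptotic theory (Ibragimov and Has'minskii, 1981; Hirano and Porter, 2003; Knight, 2020). Lin, Martin and Yang (2019) proposed a Hellinger substitute for the Fisher information, which gives lower bounds. For Gaussian designs with $p$ proportional to $n$, Bean et al. (2013) found the optimal M-estimator.

Finite-sample work has centred on the Hellinger modulus of the noise (Kao, Xu and Zhang, 2024; Compton and Valiant, 2025). Two recent results are closest to ours.

- Wang and Gao (2026) obtain the optimal rate in the location model, without logarithmic loss, in terms of dyadic quantile gaps. Our variable $S_i$ is a continuous version of those gaps.
- Compton and Schramm (2026) treat Euclidean loss for i.i.d. well-conditioned sub-Gaussian designs. Their upper bound matches their Gaussian-design lower bound up to a $\log^4$ factor in the sample size. They also show that the rate $\sqrt p/n$ claimed by Yi and Neykov for Gaussian design and uniform noise cannot hold.

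Both papers adapt to an unknown density, which we do not attempt. Neither covers general designs, or single coefficients in the presence of many others. In that setting two-point bounds can be wrong by a power of $p$ (Example 2.5).

Our main result, Theorem 2.1, compares (1) with a Gaussian model for all log-concave priors and all functionals, linear or not. The minimax covariance (Theorem 2.3) is the special case of a flat prior and linear functionals.

The proof changes the observation channel one row at a time, as in Lindeberg's method and the information percolation argument of Polyanskiy and Wu (2020). Here neither channel dominates the other, so each replacement has a cost. We bound the total cost by a new subadditivity inequality for strongly log-concave measures (Lemma 3.2(b)). Its proof combines the Bochner method (Barthe and Klartag, 2020) with the way Bobkov and Ledoux (2000) differentiate the Prékopa–Leindler inequality. Related inequalities, with constants depending on an upper bound for the Hessian, appear in Arnese and Lacker (2026). Such an upper bound is unavailable for uniform noise. One-sided comparisons with randomly weighted Gaussian fields are known for random surfaces (Brascamp and Lieb, 1976; Magazinov and Peled, 2022; Sellke, 2024).

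### 1.2. Organization

Section 2 states the results and gives examples. Section 3 derives Theorem 2.1 from the subadditivity lemma and two scalar propositions. Section 4 discusses what remains open. The appendices contain the remaining calculations and proofs.

### 1.3. Notation

The symbols $\lesssim$, $\asymp$, $c$ and $C$ refer to universal constants. Matrices are compared in the positive semidefinite order. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $L^2$ norm of a random variable, and $\operatorname{mmse}(\xi\mid D)=\mathbb E\operatorname{Var}(\xi\mid D)$. A density is *regular* if it is positive, of Schwartz class and strongly log-concave.

We use the following standard facts.

- A log-concave density $f$ on $\mathbb R$ with variance $\sigma^2$ satisfies $1/(\sqrt{12}\sigma)\le\sup f\le1/\sigma$. It has exponential tails at scale $\sigma$ and Poincaré constant at most $12\sigma^2$ (Bobkov, 1999).
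- If a density $e^{-U}$ has $\nabla^2U\succeq B\succ0$, then $\operatorname{Var}h\le\mathbb E\,\nabla h^\top B^{-1}\nabla h$, and its marginals are strongly log-concave (Brascamp and Lieb, 1976).

## 2. Linear model with symmetric log-concave noise

Throughout, $\varepsilon_i$ has a known symmetric log-concave density $f_i$ with variance $\sigma_i^2$. For a log-concave density $f$ with distribution function $F$ and $\bar F=1-F$, define the *local scale*
$$s_f=F\bar F/f\tag{2}$$
on the interior of its support. Let $S_i=s_{f_i}(\varepsilon_i')$, where $\varepsilon'$ is an independent copy of $\varepsilon$. The *Gaussian model* attached to (1) consists of the observations
$$\mathcal G=\big(S_i,\ x_i^\top\beta+S_iZ_i\big)_{i\in[n]},\tag{3}$$
with independent standard normal $Z_i$.

**Theorem 2.1.** *There is a universal constant $C$ such that the following holds. For all $n,p,X$ and $f_1,\dots,f_n$, every log-concave prior density $\pi$ for $\beta$, and every $\xi=\xi(\beta)\in L^2(\pi)$,*
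$$C^{-1}\operatorname{mmse}(\xi\mid\mathcal G)\le\operatorname{mmse}(\xi\mid Y)\le C\operatorname{mmse}(\xi\mid\mathcal G).\tag{4}$$

**Remark 2.2.** The prior may be uniform on a convex body, or a Gaussian prior with any covariance. Some restriction on it is needed: under uniform noise a two-point prior can have zero Bayes risk, which never happens in (3). The quantity $\operatorname{mmse}(\xi\mid Y)$ is also the Dirichlet form of the Gibbs sampler that alternates between $Y$ and $\beta$. So (4) compares the spectral gaps of the two samplers as well.

### 2.1. Minimax risk and inference

Suppose that $X$ has rank $p$. The Pitman estimator $\hat\beta$ is the mean of the flat-prior posterior, whose density is proportional to $\prod_if_i(Y_i-x_i^\top b)$. Its error has a law that does not depend on $\beta$. Put
$$\Sigma^*=\mathbb E(\hat\beta-\beta)(\hat\beta-\beta)^\top,\qquad H=\sum_iS_i^{-2}x_ix_i^\top,\qquad\Gamma=\mathbb EH^{-1}.$$

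**Theorem 2.3.** *For every design of rank $p$:*

*(a) $\Sigma^*\asymp\Gamma$, and for every matrix $L$ with $p$ columns,*
$$\inf_{\tilde\theta}\sup_\beta\mathbb E|\tilde\theta-L\beta|^2=\operatorname{tr}(L\Sigma^*L^\top)\asymp\operatorname{tr}(L\Gamma L^\top).$$

*(b) Every estimator $\tilde\theta$ satisfies $\sup_\beta\mathbb P\big(|\tilde\theta-L\beta|^2\ge c\operatorname{tr}(L\Gamma L^\top)\big)\ge c$.*

*(c) For $w\ne0$, the equal-tailed flat-prior posterior interval for $w^\top\beta$ has coverage exactly $1-\alpha$ and expected length at most $C\log(e/\alpha)\sqrt{w^\top\Gamma w}$. If $\alpha\le c$, every interval with coverage at least $1-\alpha$ for all $\beta$ has expected length at least $c\sqrt{w^\top\Gamma w}$ for some $\beta$.*

The equality in (a) and the exact coverage in (c) are classical properties of Pitman's (1939) method. The new content is the comparison with $\Gamma$. The posterior is log-concave, so it can be sampled in polynomial time (Lovász and Vempala, 2007). A single exact draw already has error covariance $2\Sigma^*$.

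**Remark 2.4.** The two classical bounds are crude estimates of $\Gamma$. Since $S_i\le2\sigma_i$ (Lemma 3.1), Jensen's inequality gives
$$\Big(\sum_i\mathbb E[S_i^{-2}]\,x_ix_i^\top\Big)^{-1}\preceq\Gamma\preceq4\Big(\sum_i\sigma_i^{-2}x_ix_i^\top\Big)^{-1}.$$
The right side is four times the Gauss–Markov covariance. For smooth $f_i$, the mean $\mathbb ES_i^{-2}$ is comparable to the Fisher information (Lemma B.1; compare Efron and Johnstone, 1990). So the left side is the Cramér–Rao bound, up to a constant. The optimal covariance is obtained by inverting first and averaging afterwards.

### 2.2. Examples

For $\varepsilon_i\sim U([-a,a])$ we have $s_f(x)=(a^2-x^2)/(2a)\asymp a-|x|$. The Pitman estimator is the centroid of $\{b:\|Y-Xb\|_\infty\le a\}$, and Theorem 2.3 reads
$$\Sigma^*\asymp\mathbb E\Big(\sum_i\frac{x_ix_i^\top}{(a-|\varepsilon_i|)^2}\Big)^{-1}.\tag{5}$$
The numbers $a-|\varepsilon_i|$ are the slacks in the critical inequalities of Yi and Neykov. The calculations for the first two examples below are in Appendix A.

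**Example 2.5 (Gaussian design).** Let the noise be uniform and $x_i\sim N(0,I_p)$, with $p\ge4$ and $n\ge2p+2$. Averaging (5) over the design gives $\mathbb E\Sigma^*\asymp a^2pn^{-2}I_p$. The Euclidean rate is thus $ap/n$, which matches the lower bound of Compton and Schramm. The optimal rate for a single coefficient is $a\sqrt p/n$, whereas a two-point argument gives only $a/n$.

**Example 2.6 (Matched pairs).** Let $Y_{j1}=\theta+\nu_j+\varepsilon_{j1}$ and $Y_{j2}=\nu_j+\varepsilon_{j2}$ for $j\in[N]$, with $N\ge2$ and unknown $\nu_j$. For $U([-1,1])$ noise, the entry of $\Gamma$ corresponding to $\theta$ is of order $1/(N\log N)$.

For standard exponential noise, the local scale is uniform on $(0,1)$, so this entry has the same order. However, equivariant estimators of $\theta$ use only the differences $Y_{j1}-Y_{j2}$, which are Laplace distributed. The minimax risk is then of order $1/N$. Hence Theorems 2.1 and 2.3 are false without symmetry.

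**Example 2.7 (Pairwise differences).** Suppose that we observe $\beta_u-\beta_v+\varepsilon_{uv}$ along the edges of a connected graph, with one vertex value fixed. The minimax risk for the difference between any two vertices is, up to universal constants, their mean effective resistance in the network with independent resistances $S_{uv}^2$.

## 3. An interpolation between the two models

### 3.1. Replacing one row at a time

**Lemma 3.1.** *(a) If $q$ is a smooth positive log-concave density on $\mathbb R$, then $s_q$ is 1-Lipschitz and $s_q\le1/\sup q$. Moreover, $q(t+r)\ge q(t)/e$ for $|r|\le s_q(t)/2$, and $\operatorname{Var}_qh\lesssim\mathbb E_q[s_q^2h'^2]$.*

*(b) If $f$ is symmetric and log-concave with variance $1/4$, then $S=s_f(\varepsilon)\le1$ and*
$$\mathbb P(S\le r/K)\le8K^{-1}\mathbb P(S\le r),\qquad0<r\le1\le K.\tag{6}$$

By approximation (Appendix B.1), we may assume in Theorem 2.1 that $\xi$ is bounded, that $\pi$ is regular, and that each $f_i$ has been convolved with a centred Gaussian density. We discard zero rows and rescale the others so that $\sigma_i^2=1/4$. All posteriors below, and their marginals, are then regular.

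Consider first a scalar $T$ with regular density $q$, a function $g\in L^2(q)$, and one of the noise densities $f$. Let $\varepsilon\sim f$, $S$, and standard normal $Z,Z'$ be independent of each other and of $T$. Put $W=S^{-2}\ge1$. We use the *channels*
$$Y=T+\varepsilon,\qquad O=Y+Z,\qquad G_b=T+Z'/\sqrt b,\qquad O^+=(O,G_W).$$
A random precision $b$ is always revealed, and $G_0$ is the empty observation.

For a channel $D$, the posterior is $q_D\propto qe^{-\psi_D}$, where $\psi_D$ is the convex negative log-likelihood. Define
$$m_D(g)=\operatorname{mmse}(g(T)\mid D),\qquad v_D(t)=\frac1{q_D(t)}\int_t^\infty\big(g-\mathbb E[g\mid D]\big)q_D,$$
$$\kappa_D(g)=\mathbb E\big[\psi_D''(T)v_D(T)^2\big].$$
Integration by parts gives
$$\operatorname{Cov}(g,h\mid D)=\mathbb E[v_Dh'\mid D].\tag{7}$$
We also need
$$\mathcal B(g)=\mathbb E\big[1_\Omega\,(g(T)-\mathbb E[g\mid O^+])^2\big],\qquad\Omega=\{S\le s_q(T),\ |\varepsilon+Z|\le1,\ |Z'|\le1\}.$$

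The next lemma controls sums of these quantities over the rows.

**Lemma 3.2 (Subadditivity).** *Let $\beta$ have a regular density $e^{-U}$ on $\mathbb R^p$, and let $\xi\in L^2$ be centred. Let $T_j=x_j^\top\beta$ have density $q_j$. Put $g_j=\mathbb E[\xi\mid T_j]$ and $v_j(t)=q_j(t)^{-1}\int_t^\infty g_jq_j$.*

*(a) If $\nabla^2U(z)\succeq\sum_j\omega_j(x_j^\top z)x_jx_j^\top$ with $\omega_j\ge0$, then $\sum_j\mathbb E[\omega_j(T_j)v_j(T_j)^2]\le\operatorname{Var}\xi$.*

*(b) Suppose $\nabla^2U\succeq B\succeq\sum_js_j^{-2}x_jx_j^\top$ for a constant matrix $B\succ0$. Let $E_j$ be the set of $t$ for which both $q_j(t\pm s_j/2)\ge e^{-3}q_j(t)$. Then*
$$\sum_j\mathbb E\big[1\{T_j\in E_j\}g_j(T_j)^2\big]\lesssim\operatorname{Var}\xi.$$

Part (a) is a form of the Brascamp–Lieb inequality. With $p=1$ it gives $\kappa_D\le m_D$. Part (b) controls the full $L^2$ norm of each $g_j$, away from the places where $q_j$ changes rapidly.

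Now form a *hybrid model*. Independently for each $i$, observe $T_i=x_i^\top\beta$ through channel $D$ with probability $\nu_D$, and reveal which channel was used. Let $R$ be the resulting mmse for $\xi$. Given the data from all rows except $i$, let $q$ be the density of $T_i$ and let $g$ be the conditional mean of $\xi$ given $T_i$. For a scalar quantity $A=A(q,g,f_i)$, write $\langle A\rangle=\sum_i\mathbb EA$.

Row $i$ is conditionally independent of $\beta$ given $T_i$. Hence $R$ equals $\sum_D\nu_D\mathbb Em_D$, computed for row $i$, plus a term that does not depend on that row's channel. When the probabilities vary, therefore,
$$\dot R=\sum_D\dot\nu_D\langle m_D\rangle.\tag{8}$$
Applying Lemma 3.2 to the full posterior and averaging gives
$$\sum_D\nu_D\langle\kappa_D\rangle\le R,\qquad\nu_{O^+}\langle\mathcal B\rangle\lesssim R.\tag{9}$$

For the second bound, use the rows in state $O^+$, with $s_j=S_j$. We must check that $T_j\in E_j$ on $\Omega$. A shift by $S/2$ lowers $\log q$ by at most $1$, by Lemma 3.1(a). It lowers the log-likelihood of $G_W$ by at most $5/8$. The same bound holds for $O$, because the density $k$ of $\varepsilon+Z$ satisfies $|(\log k)'(x)|\le|x|$. The total is less than $3$.

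### 3.2. Two scalar comparisons

**Proposition 3.3.** *There is a universal $K_0$ such that, for all $q,g,f$ as above and $K\ge K_0$,*
$$m_O-m_{O^+}\lesssim K^2\big(m_O-m_Y+\kappa_Y+\kappa_O\big)+K^{-1}\mathcal B,\tag{10}$$
$$m_O-m_{G_1}\lesssim\min(\kappa_O,\kappa_{G_1}).\tag{11}$$

Inequality (10) is the central estimate. It bounds the gain from a precise Gaussian observation by the loss from blurring the true one, plus terms controlled by (9).

Put $\phi(b)=\mathbb Ev_{G_b}(T)^2$ and $\Psi(\lambda)=\mathbb E[W\phi(\lambda W)]$, so that $\kappa_{G_{\lambda W}}=\lambda\Psi(\lambda)$.

**Proposition 3.4.** *For $0<\lambda\le\lambda'$,*
$$-\frac d{d\lambda}m_{G_{\lambda W}}\le\Psi(\lambda),\qquad\Psi(\lambda')\le4\Psi(\lambda),\qquad\Psi(\lambda)\le6\Psi(2\lambda).\tag{12}$$
*For $\lambda\ge1$,*
$$m_{G_{\lambda W}}-m_Y\lesssim\lambda^{1/2}\Psi(\lambda).\tag{13}$$

### 3.3. Proof of Theorem 2.1

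**Upper bound.** Let $C_1$ be the constant in (10). Take
$$\nu_{O^+}=\mu,\qquad\nu_Y=\tfrac12-3C_1\mu^{1/3},\qquad\nu_O=1-\nu_Y-\nu_{O^+},$$
for $0\le\mu\le\mu_0$. The universal constant $\mu_0>0$ is chosen so that $\nu_Y,\nu_O\ge1/4$ and $\mu_0^{-1/3}\ge K_0$.

At $\mu=0$ the hybrid can be simulated from $Y$, so $R(0)\ge\operatorname{mmse}(\xi\mid Y)$. By (8), then (10) with $K=\mu^{-1/3}$, and then (9),
$$\begin{aligned}R'(\mu)&=C_1\mu^{-2/3}\langle m_O-m_Y\rangle-\langle m_O-m_{O^+}\rangle\\&\ge-C_1\mu^{-2/3}\langle\kappa_Y+\kappa_O+\mu\mathcal B\rangle\ge-C\mu^{-2/3}R(\mu).\end{aligned}$$
The singularity is integrable, so $R(0)\lesssim R(\mu_0)$.

Next degrade $Y$ to $O$ and $O^+$ to $G_W$, which can only increase the risk. Keep $\nu_{G_W}=\mu_0$, and take $\nu_O=(1-\mu_0)(1-t)$ and $\nu_{G_1}=(1-\mu_0)t$ for $t\in[0,1]$. By (8), (11) and (9),
$$-\dot R\lesssim\nu_O\langle\kappa_O\rangle+\nu_{G_1}\langle\kappa_{G_1}\rangle\le R.$$
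So this step also costs only a constant factor.

The model is now Gaussian. Its noise level $\tilde S_i$ equals $S_i$ with probability $\mu_0$ and equals $1$ otherwise. By (6), $\tilde S_i$ is stochastically smaller than $K_1S_i$, where $K_1=8/\mu_0$. Its risk is therefore at most $R_G(K_1^{-2})$, where $R_G(\lambda)$ denotes the risk when every row uses $G_{\lambda W}$.

Finally, (12) and (9) give $-\lambda R_G'(\lambda)\le R_G(\lambda)$. Hence $R_G(K_1^{-2})\le K_1^2R_G(1)=K_1^2\operatorname{mmse}(\xi\mid\mathcal G)$.

**Lower bound.** Let the $\Theta_i$ be independent with $\mathbb P(\Theta_i=2^k)=\rho_k:=3\cdot4^{-k-1}$ for $k\ge0$. Give row $i$ the precision $\min(\Theta_i,\lambda)W_i$, and let $\lambda$ increase from $1$ to $\infty$. Each row keeps precision $W_i$ with probability $3/4$. So (12) and (9) give
$$-R'(\lambda)\le\mathbb P(\Theta>\lambda)\langle\Psi(\lambda)\rangle\le4\,\mathbb P(\Theta>\lambda)\langle\Psi(1)\rangle\le6\,\mathbb P(\Theta>\lambda)R(\lambda).$$
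Since $\mathbb E\Theta=3/2$, the hybrid with $\nu_{G_{2^kW}}=\rho_k$ for all $k$ has risk at least $c\operatorname{mmse}(\xi\mid\mathcal G)$.

For $k=0,1,2,\dots$ in turn, move the mass $\rho_k$ from $G_{2^kW}$ to $Y$, linearly over a unit time interval. During step $k$, the channel $G_{2^{k+1}W}$ still has mass $\rho_k/4$. By (8), (13), (12) and (9),
$$-\dot R\lesssim\rho_k2^{k/2}\langle\Psi(2^k)\rangle\lesssim2^{-k/2}\rho_{k+1}2^{k+1}\langle\Psi(2^{k+1})\rangle\le2^{-k/2}R.$$
These rates are summable in $k$, and the risk tends to $\operatorname{mmse}(\xi\mid Y)$ as $k\to\infty$. ∎

## 4. Discussion

For log-concave priors and squared error, regression with symmetric log-concave noise reduces to Gaussian regression with random, known noise levels. In particular, $\Gamma$ can serve as a design criterion when the Fisher information does not exist.

Several questions remain. We have not optimized the constants, and the proof makes them large. Example 2.6 shows that a formula for asymmetric noise must depend on the signs of the rows, and we do not know one. Our estimator uses the densities $f_i$, including their scale. It would be useful to know whether an unknown scale costs only a constant for every design. It is also open whether a single convex program, such as the analytic centre of the feasible polytope, attains (5). Finally, sparse priors are not log-concave and fall outside Theorem 2.1.

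## Appendix A. Examples

**Example 2.5.** Take $a=1$. Order the rows so that the slacks, which are uniform on $[0,1]$, satisfy $d_1\le\dots\le d_n$. Let $H=\sum_jd_j^{-2}x_jx_j^\top$. By rotation invariance, $\mathbb EH^{-1}$ is a multiple of $I_p$.

For the upper bound, keep only the first $m=2p+2$ rows. The mean of an inverse Wishart matrix gives $\mathbb EH^{-1}\preceq\mathbb E[d_m^2]I_p/(p+1)\lesssim pn^{-2}I_p$.

For the lower bound, let $H_0$ be the compression of $H$ to the orthogonal complement of the first $k=\lfloor p/2\rfloor$ rows. Then $\operatorname{tr}H^{-1}\ge\operatorname{tr}H_0^{-1}\ge(p-k)^2/\operatorname{tr}H_0$, and
$$\mathbb E\operatorname{tr}H_0\le p\sum_{j>k}\frac{n(n-1)}{(j-1)(j-2)}\le\frac{pn^2}{k-1}.$$
Jensen's inequality gives $\mathbb E\operatorname{tr}H^{-1}\gtrsim p^2/n^2$.

**Example 2.6.** Eliminating the $\nu_j$ shows that the relevant entry of $H^{-1}$ is $1/\sum_jV_j$, where $V_j=(S_{j1}^2+S_{j2}^2)^{-1}$. For both noise laws, $V_j\ge1/2$ and $\mathbb P(V_j>z)\asymp1/z$ for $z\ge1$. Thus $-\log\mathbb Ee^{-\lambda V_1}\asymp\lambda\log(e+1/\lambda)$, and
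$$\mathbb E\frac1{\sum_jV_j}=\int_0^\infty(\mathbb Ee^{-\lambda V_1})^N\,d\lambda\asymp\frac1{N\log N}.$$
The Laplace law has Fisher information $1$ and variance $2$, so its minimax location risk lies between $1/N$ and $2/N$.

## Appendix B. Proofs

### B.1. Preliminaries

*Proof of Lemma 3.1.* (a) Write $q=e^{-\psi}$. The function $J=q\circ F^{-1}$ is nonnegative and concave on $(0,1)$. Hence $-J/(1-u)\le J'\le J/u$ and $J\ge\min(u,1-u)\sup q$. In terms of $q$, these say
$$-q/F\le\psi'\le q/\bar F,\qquad s_q\le1/\sup q.$$
It follows that $|\psi'|\le1/s_q$ and that $s_q'=1-2F+s_q\psi'\in[-F,\bar F]$. So $|\psi'|\le2/s_q(t)$ within distance $s_q(t)/2$ of $t$.

The map $\log(F/\bar F)$ has derivative $1/s_q$ and sends $q$ to the logistic law. The last assertion of (a) is the Poincaré inequality for that law.

(b) By symmetry, $S$ has the law of $(1-U)\tilde s(U)$, where $U$ is uniform on $(0,1/2)$ and $\tilde s(u)=u/J(u)$ with $J=f\circ F^{-1}$. Both $\tilde s$ and $J$ are nondecreasing on this interval. Since $1/\sqrt3\le f(0)\le2$, we get $S\le1/(2f(0))<1$.

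For (6) we may assume $K\ge2$. Suppose that $\tilde s(u)\le2r/K$. Then $Ku\le2rJ(u)\le4$ and $\tilde s(\min(Ku/2,1/2))\le r$. Thus $\mathbb P(S\le r)\ge\min(Ku,1)\ge Ku/4$. On the other hand, $\mathbb P(S\le r/K)$ is at most twice the supremum of such $u$. ∎

*The approximation in Section 3.1.* The map $\xi\mapsto\operatorname{mmse}(\xi\mid D)^{1/2}$ is a seminorm bounded by $\|\xi\|$, so bounded $\xi$ suffice. For bounded $\xi$, the mmse is continuous under total variation convergence of the joint law.

The densities proportional to $(\pi*N(0,\delta I))e^{-\delta|z|^2/2}$ are regular and converge to $\pi$ in total variation. Likewise $f_i^\delta=f_i*N(0,\delta)$ converges to $f_i$ in total variation, and locally uniformly inside the support. Hence $s_{f_i^\delta}(\varepsilon_i'+\sqrt\delta Z)\to S_i$ almost surely. The Gaussian mmse is bounded and continuous in the positive noise levels. So both sides of (4) pass to the limit.

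From here to the end of Section B.4, $f=e^{-\psi}$ is a smoothed noise density with variance $1/4$. Define
$$I(r)=\mathbb E\frac1{S^2+r^2},\qquad\mathcal J(\theta)=\int_0^\infty\min(\psi',\theta)\psi'f=\int_0^\infty\psi''f\,1\{\psi'\le\theta\}.$$
The last equality is an integration by parts. The function $\mathcal J$ is concave and increasing, with $0\le\mathcal J(\theta)\le\theta f(0)\le2\theta$.

**Lemma B.1.** *$I(r)\asymp\mathcal J(1/r)$ for $0<r\le4$.*

*Proof.* Put $\theta=1/r$. On $[0,\infty)$ the hazard rate $h=f/\bar F$ is nondecreasing, and $\psi'\le h\le1/s_f\le2h$. So $I(r)\asymp\int_0^\infty\min(h,\theta)^2f$.

Write $h(x)=\mathbb E[\psi'(\varepsilon)\mid\varepsilon>x]=h_1(x)+h_2(x)$, splitting according to whether $\psi'\le\theta$. Hardy's inequality gives $\int_0^\infty h_1^2f\le4\int_0^\infty\psi'^21\{\psi'\le\theta\}f$. Also $h_2\le A/\bar F$ with $A=\int_0^\infty\psi'1\{\psi'>\theta\}f$, so $\int_0^\infty\min(h_2,\theta)^2f\le2A\theta$. Hence $I(r)\lesssim\mathcal J(\theta)$.

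Conversely, suppose $\theta\ge h(0)$ and let $x_*=\sup\{x:h(x)\le\theta\}$. Then
$$\mathcal J(\theta)\le\int_0^{x_*}h^2f+\theta f(x_*)=\int_0^\infty\min(h,\theta)^2f.$$
If instead $\theta<h(0)\le4$, then $\mathcal J(\theta)\le8$, while $I(r)\ge1/17$. ∎

### B.2. Proof of Lemma 3.2

Let $\mathcal Lu=\Delta u-\nabla U\cdot\nabla u$. The functions $\mathcal Lu$ with $u\in C_c^\infty$ are dense among the centred functions in $L^2$ (Cordero-Erausquin, Fradelizi and Maurey, 2004). Convergence of $\xi$ in $L^2$ implies convergence of $g_j$ in $L^2$ and of $v_j$ pointwise. By Fatou's lemma we may therefore assume $\xi=-\mathcal Lu$. Bochner's identity reads
$$\operatorname{Var}\xi=\mathbb E\|\nabla^2u\|_{\rm HS}^2+\mathbb E\,\nabla u^\top\nabla^2U\,\nabla u.\tag{14}$$
Put $\varphi_j=x_j^\top\nabla u$. For every test function $h$ we have $\mathbb E[\xi h(T_j)]=\mathbb E[\varphi_jh'(T_j)]$, so $v_j=\mathbb E[\varphi_j\mid T_j]$. Part (a) follows from (14) and Jensen's inequality.

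For (b), change variables so that $B=I$. Fix $j$ and drop the index. Write $\mathbb E_t$ for expectation given $T=t$, and put $A_\Phi(t)=q(t)\mathbb E_t\Phi$. We claim that if $\Phi>0$ is smooth and constant outside a compact set, then for every real $r$,
$$rA_\Phi'(t)\ge q(t)\,\mathbb E_t\Big[\Phi\log\frac{q(t+r)}{q(t)}-\frac{|\nabla\Phi|^2}{2\Phi}\Big].\tag{15}$$

Let $w=\log\Phi$, and let $c_w$ bound the operator norm of $\nabla^2w$. Take $z_0$ with $x^\top z_0=t$ and $z_1$ with $x^\top z_1=t+r$. Put $z=(1-\delta)z_0+\delta z_1$ for small $\delta>0$. Then
$$U(z)\le(1-\delta)U(z_0)+\delta U(z_1)-\tfrac12\delta(1-\delta)|z_1-z_0|^2,$$
$$w(z)\ge w(z_0)+\delta\nabla w(z_0)\cdot(z_1-z_0)-\tfrac12c_w\delta^2|z_1-z_0|^2.$$
Completing the square, with $\gamma=\delta/(2-2(1+c_w)\delta)$, gives
$$w(z)-U(z)\ge w(z_0)-\gamma|\nabla w(z_0)|^2-(1-\delta)U(z_0)-\delta U(z_1).$$
Apply the Prékopa–Leindler inequality to the three parallel hyperplanes, and then Jensen's inequality. This yields
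$$A_\Phi(t+\delta r)\ge q(t)^{1-\delta}q(t+r)^\delta\,\mathbb E_t\big[\Phi e^{-\gamma|\nabla w|^2}\big].$$
The two sides agree at $\delta=0$, and differentiating there proves (15).

For $t\in E_j$, use (15) with $r=\pm s/2$ to get
$$\tfrac s2|A_\Phi'(t)|\le q(t)\,\mathbb E_t\big[3\Phi+|\nabla\Phi|^2/(2\Phi)\big].$$
Apply this to $\Phi_\pm=\sqrt{\varphi^2+\lambda^2}\pm\varphi/2$, where $\lambda>0$. These functions satisfy $\Phi_\pm\ge\lambda/2$, $|\nabla\Phi_\pm|\le\frac32|\nabla\varphi|$ and $\Phi_+-\Phi_-=\varphi$. Since $A_\varphi'=(qv)'=-qg$, optimizing over $\lambda$ gives
$$g_j(t)^2\lesssim s_j^{-2}\,\mathbb E_t\big[\varphi_j^2+|\nabla\varphi_j|^2\big],\qquad t\in E_j.$$
Finally, $\sum_js_j^{-2}x_jx_j^\top\preceq I$ implies
$$\sum_js_j^{-2}(\varphi_j^2+|\nabla\varphi_j|^2)\le|\nabla u|^2+\|\nabla^2u\|_{\rm HS}^2.$$
By (14), the right side has mean at most $\operatorname{Var}\xi$. ∎

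### B.3. Proof of Proposition 3.3

We use two elementary facts. First, if $D$ can be simulated from $D'$, then $m_D(g)-m_{D'}(g)$ is a nonnegative quadratic form in $g$. It is bounded both by $m_D(g)$ and by $\|\mathbb E[g\mid D']\|^2$. Hence for $g=g_0+g_1$,
$$m_D(g)-m_{D'}(g)\le2m_D(g_0)+2\|\mathbb E[g_1\mid D']\|^2.\tag{16}$$

Second, let $g_1=-M'/q$ with $M$ vanishing at infinity. Then $\mathbb E[g_1\mid D]=-\mathbb E[\psi_D'(T)M(T)/q(T)\mid D]$. For our channels the score $\psi_D'(T)$ is independent of $T$, so
$$\|\mathbb E[g_1\mid D]\|^2\le i_D\int M^2/q,\tag{17}$$
where $i_D$ is the Fisher information. We have $i_O\le1$, $i_{G_b}=b$, and $i_{O^+}\le2S^{-2}$ conditionally on $S$.

**Lemma B.2.** *For $D=O$ or $D=G_1$, there is a decomposition $g=g_0+g_1$ in $L^2(q)$, with $g_1=-M'/q$ and $M$ vanishing at infinity, such that*
$$m_O(g_0)+\int M^2/q\lesssim\kappa_D(g).$$

*Proof.* We first show that every absolutely continuous $h$ satisfies
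$$m_O(h)\lesssim\mathbb Eh'(T)^2.\tag{18}$$
Put $N=\varepsilon+Z$, and choose a universal $c_0>0$ with $\mathbb EN^2e^{c_0|N|}\le C$. Let $\Pi$ be the projection onto the interval $[l,r]$ where $|(\log q)'|\le c_0$. Hardy's inequality on the two outer half-lines gives $\|h(T)-h(\Pi T)\|^2\le4c_0^{-2}\mathbb Eh'(T)^2$.

For $z\in[l,r]$ and all $t$, log-concavity gives $q(t)\le q(z)e^{c_0|t-z|}$. Therefore
$$\begin{aligned}\|h(\Pi T)-h(\Pi O)\|^2&\le\int_l^rh'(z)^2\,\mathbb E\big[|N|1\{z\text{ is between }T\text{ and }O\}\big]dz\\&\le C\int h'^2q.\end{aligned}$$
The estimator $h(\Pi O)$ thus proves (18).

Now write $D=T+N_D$, and let $k$ be the density of $N_D$. Then $0\le-(\log k)''\le1$. On $[-1,1]$ we have $k\ge c$ and $-(\log k)''\ge1/2$. For $D=O$, this holds because $-(\log k)''(x)=1-\operatorname{Var}(\varepsilon\mid N=x)$ and
$$\operatorname{Var}(\varepsilon\mid N=x)\le\frac{\mathbb E\varepsilon^2}{\mathbb Ee^{-(x-\varepsilon)^2/2}}\le\tfrac14e^{5/8}<\tfrac12.$$

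Let $\hat g(d)=\mathbb E[g\mid D=d]$, and write $v(t,d)$ for $v_D(t)$. By (7), $\hat g'(D)=\mathbb E[\psi_D''v_D\mid D]$, so $\mathbb E\hat g'(D)^2\le\kappa_D$. Let $\zeta$ be the multiple of $(1-x^2)_+^2$ with $\mathbb E\zeta(N_D)=1$. Multiply the identity
$$(g(t)-\hat g(d))\,q(t)k(d-t)=-\partial_t\big[q(t)k(d-t)v(t,d)\big]$$
by $\zeta(d-t)$ and integrate over $d$. The result is $g=g_a+g_b-M'/q$, where
$$g_a(t)=\mathbb E[\zeta(N_D)\hat g(t+N_D)],\qquad g_b(t)=-\mathbb E[\zeta'(N_D)v(t,t+N_D)],$$
$$M(t)=q(t)\,\mathbb E[\zeta(N_D)v(t,t+N_D)].$$
By Cauchy–Schwarz, each of $\mathbb Eg_a'^2$, $\mathbb Eg_b^2$ and $\int M^2/q$ is at most $C\kappa_D$. Both $M$ and $M'$ are integrable, so $M$ vanishes at infinity. Take $g_0=g_a+g_b$ and apply (18) to $g_a$. ∎

Inequality (11) follows at once. Indeed $m_O-m_{G_1}\le m_O-m_{(O,G_1)}$, and we apply (16), (17) and Lemma B.2.

For (10), we need to recover $M$ from the unblurred observation in the region where $s_q$ is small. The next lemma does this, and it is where symmetry matters. Put $\rho=\min(s_q,1)$.

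**Lemma B.3.** *If $g_1=-M'/q\in L^2(q)$ and $\int M^2/q<\infty$, then*
$$\int I(\rho)\frac{M^2}q\lesssim\|\mathbb E[g_1\mid Y]\|^2+\kappa_Y(g_1)+\int\frac{M^2}q.$$

*Proof.* Let $F$ now be the distribution function of $q$, and put $h_+=q/\bar F$ and $h_-=q/F$. Then $1/\rho\le1+h_++h_-$. Lemma B.1 and the concavity of $\mathcal J$ give
$$I(\rho)\lesssim1+\mathcal J(h_+/16)+\mathcal J(h_-/16).$$
Since $f$ is symmetric, reflection exchanges the last two terms, and it suffices to treat $h_+$. Because $\mathcal J(8)\le16$, what we must bound is
$$\int_{\{x:\psi'(x)\ge8\}}\psi''(x)f(x)\int_{D_x}\frac{M^2}q\,dt\,dx,\qquad D_x=\{t:h_+(t)\ge16\psi'(x)\}.\tag{19}$$
The function $h_+$ is nondecreasing, so $D_x$ is a right half-line.

Fix $x$ with $\theta=\psi'(x)\ge8$. From $1/2=\int_0^\infty f\le2(x+1/\theta)$ we get $x\ge1/8$. For $t\in D_x$ and $r\ge0$,
$$\frac{f(x-r)}{f(x)}\le e^{\theta r}\le\Big(\frac{\bar F(t)}{\bar F(t+r)}\Big)^{1/16}.\tag{20}$$

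Let $\hat g(y)=\mathbb E[g_1\mid Y=y]$, and write $v(t,y)$ for $v_Y(t)$ computed from $g_1$. Integrating by parts in the definition of $v$ gives
$$M(t)=q(t)v(t,t+x)+\hat g(t+x)\frac{A(t,x)}{f(x)}+(\mathcal KM)(t),\tag{21}$$
where
$$A(t,x)=\int_0^\infty q(t+r)f(x-r)\,dr,\qquad(\mathcal KM)(t)=\int_0^\infty M(t+r)\frac{f'(x-r)}{f(x)}\,dr.$$
We claim that $\mathcal K$ has norm at most $1/2$ on $L^2(D_x,dt/q)$. Split it as $\mathcal K_1+\mathcal K_2$ according to whether $r\le2x$.

For $r\le2x$ we have $|f'(x-r)|\le\theta f(x-r)$. By (20) and Cauchy–Schwarz,
$$\begin{aligned}(\mathcal K_1M)(t)^2&\le\theta^2\int_t^\infty\frac{M^2\bar F^{1/2}}q\cdot\bar F(t)^{1/4}\int_t^\infty q\bar F^{-3/4}\\&=4\theta^2\bar F(t)^{1/2}\int_t^\infty\frac{M^2\bar F^{1/2}}q.\end{aligned}$$
Divide by $q(t)$, use $\theta\le q(t)/(16\bar F(t))$, and integrate over $t\in D_x$. Since $\int_{-\infty}^{t'}q\bar F^{-3/2}\le2\bar F(t')^{-1/2}$, the squared norm of $\mathcal K_1$ is at most $8/256=1/32$.

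For $r>2x$, the kernel $f'(x-r)/f(x)$ is a probability density, because $f(-x)=f(x)$. Here $r\ge1/4$. For $t\in D_x$, log-concavity gives
$$r\min(q(t),q(t+r))\le\bar F(t)\le q(t)/128.$$
So $q(t+r)\le q(t)/32$. Each shift by such an $r$ therefore has squared norm at most $1/32$, and so does their average $\mathcal K_2$. This proves the claim.

By (21), it follows that
$$\int_{D_x}\frac{M^2}q\lesssim\int_{D_x}q(t)v(t,t+x)^2dt+\int_{D_x}\frac{\hat g(t+x)^2A(t,x)^2}{f(x)^2q(t)}dt.$$
Insert this into (19). The first term contributes at most $C\kappa_Y(g_1)$.

For the second, let $q_Y=q*f$. We have $A(t,x)\le q_Y(t+x)$, and $A(t,x)\le2f(x)\bar F(t)$ by (20). With $y=t+x$, the contribution is at most a constant times
$$\int\hat g(y)^2q_Y(y)\int_0^\infty\frac{\psi''(x)}{h_+(y-x)}1\{16\psi'(x)\le h_+(y-x)\}\,dx\,dy.$$
As $x$ grows, $\psi'(x)$ increases and $h_+(y-x)$ decreases. So the inner integral runs over an interval $[0,x^*]$, and it is at most $\psi'(x^*)/h_+(y-x^*)\le1/16$. This leaves $C\|\hat g(Y)\|^2$. ∎

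*Proof of (10).* Decompose $g$ by Lemma B.2 with $D=O$, and put $\mathcal Q=(m_O-m_Y+\kappa_Y+\kappa_O)(g)$. Since $\kappa_Y(g_0)\le m_Y(g_0)\le m_O(g_0)$, we have $\kappa_Y(g_1)\lesssim\mathcal Q$. Also, by (17),
$$\begin{aligned}\|\mathbb E[g_1\mid Y]\|^2&=(m_O-m_Y)(g_1)+\|\mathbb E[g_1\mid O]\|^2\\&\le2(m_O-m_Y)(g)+2m_O(g_0)+\int M^2/q\lesssim\mathcal Q.\end{aligned}$$
Lemma B.3 now gives $\mathcal H:=\int I(\rho)M^2/q\lesssim\mathcal Q$.

Let $\Delta=\|\mathbb E[g_1\mid O^+]\|^2$ and $u(r)=\mathbb P(S\le r)$. Given $S$, define the cutoff $\eta=\min\{1,(\rho/(KS)-1)_+\}$. It vanishes where $\rho\le KS$, equals $1$ where $\rho\ge2KS$, and satisfies $|\eta'|\le2/\rho$.

Apply (17) to $-((1-\eta)M)'/q$, and bound the conditional mean of $-(\eta M)'/q$ by its $L^2$ norm. Averaging over $S$,
$$\Delta\lesssim\int\frac{M^2}q\,\mathbb E\big[S^{-2}1\{2KS\ge\rho\}\big]+\int\frac{M'^2+M^2/\rho^2}q\,u(\rho/K).$$
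The expectation in the first term is at most $CK^2I(\rho)$. By (6), $u(\rho/K)\le8u(\rho)/K$. Also $u(\rho)/\rho^2\le2I(\rho)$. Hence
$$\Delta\lesssim K^2\mathcal H+K^{-1}\mathbb E\big[u(\rho(T))g_1(T)^2\big].$$

We have $\mathbb P(\Omega\mid T)\gtrsim u(\rho(T))$, and
$$g_1=(g-\mathbb E[g\mid O^+])-(g_0-\mathbb E[g_0\mid O^+])+\mathbb E[g_1\mid O^+].$$
So $\mathbb E[u(\rho)g_1^2]\lesssim\mathcal B(g)+m_O(g_0)+\Delta$. For $K\ge K_0$ the finite term $\Delta$ can be absorbed, giving $\Delta\lesssim K^2\mathcal Q+K^{-1}\mathcal B(g)$. Inequality (16) completes the proof. ∎

### B.4. Proof of Proposition 3.4

Observing $G_{b+b'}$ is equivalent to observing independent copies of $G_b$ and $G_{b'}$. So any inequality valid for all regular $q$ may be applied to the posterior given $G_b$ and then averaged. Write $v_0$ for $v_{G_0}$.

*Proof of (12).* The standard identity for a Gaussian channel (see Eldan, 2013), together with (7), gives
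$$-\frac d{db}m_{G_b}=\mathbb E\operatorname{Cov}(g,T\mid G_b)^2\le\phi(b).$$
This proves the first assertion. It also shows that $\operatorname{Var}\mathbb E[g\mid G_b]\le\int_0^b\phi$.

For the second, choose $h(t,d)$ with $\partial_th=v_{G_b}$ and $\mathbb E[h(T,G_b)\mid G_b]=0$. The Brascamp–Lieb inequality gives $b\,\mathbb Eh^2\le\phi(b)$. Put $\bar h(t)=\mathbb E[h\mid T=t]$. Then $\bar h'=\mathbb E[\partial_th+\sqrt b\,Z'h\mid T]$, so $\|\bar h'\|\le2\sqrt{\phi(b)}$. By (7),
$$\phi(b)=\mathbb E[gh]=\mathbb E[v_0\bar h']\le2\sqrt{\phi(0)\phi(b)}.$$
Thus $\phi(b)\le4\phi(0)$. After conditioning, $\phi(b')\le4\phi(b)$ whenever $b'\ge b$.

For the third, the law of total covariance and (7) give, for any $h$,
$$\mathbb E[v_0h']=\operatorname{Cov}(g,h)\le\sqrt{\phi(b)\,\mathbb Eh'^2}+\sqrt{\operatorname{Var}\mathbb E[g\mid G_b]\cdot\operatorname{Var}h}.\tag{22}$$
Suppose $-(\log q)''\ge b$. Then $\operatorname{Var}h\le\mathbb Eh'^2/b$, and the law of $G_b$ has Poincaré constant at most $2/b$. The derivative of $\mathbb E[g\mid G_b]$ in the observation is $b\,\mathbb E[v_{G_b}\mid G_b]$, so $\operatorname{Var}\mathbb E[g\mid G_b]\le2b\phi(b)$. Taking $h'=v_0$ in (22) gives $\phi(0)\le(1+\sqrt2)^2\phi(b)$. Applied to the posterior given $G_b$, this yields $\phi(b)\le6\phi(2b)$ for every regular $q$. ∎

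*Proof of (13).* Put $\tau(b)=\mathbb P(W\ge b)$. We first show that if $-(\log q)''\ge1$, then
$$\Delta:=\operatorname{Var}\mathbb E[g\mid Y]\lesssim\int_0^\infty\phi(b)\tau(b)\,db.\tag{23}$$

Here $s_q\le\sqrt{12}<4$. Let $\chi(Y)=\mathbb E[g\mid Y]-\mathbb Eg$ and $h(t)=\mathbb E\chi(t+\varepsilon)$, so that $\Delta=\mathbb E[v_0h']$. Since $h'(t)=\int\chi(t+x)\psi'(x)f(x)\,dx$, Cauchy–Schwarz gives
$$h'(t)^2\le2\mathcal J(1/s_q(t))\int\chi(t+x)^2\big(f(x)+s_q(t)|f'(x)|\big)dx.$$

Now $qs_q=F\bar F$, where $F$ is the distribution function of $q$, and $|(F\bar F)'|\le q$. Integrating by parts on each half-line,
$$\int F\bar F(y-x)|f'(x)|\,dx\le2f(0)F\bar F(y)+q_Y(y)\lesssim q_Y(y).$$
The last step uses Lemma 3.1(a):
$$q_Y(y)\ge e^{-1}q(y)\,\mathbb P(|\varepsilon|\le s_q(y)/2)\gtrsim q(y)s_q(y).$$
With Lemma B.1 we obtain $\mathbb E[h'^2/I(s_q)]\lesssim\mathbb E\chi(Y)^2=\Delta$. Hence $\Delta\lesssim\mathbb E[v_0^2I(s_q)]$.

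Next fix $s>0$. Apply (22) with $b=s^{-2}$ to the test function whose derivative is $v_0/(s^2+s_q^2)$, and bound its variance by Lemma 3.1(a). This gives
$$\mathbb E\frac{v_0^2}{s^2+s_q^2}\lesssim b\phi(b)+\int_0^b\phi\le5\int_0^b\phi.$$
Averaging over $s=S$ proves (23).

Now let $q$ be any regular density, and put $B=\lambda W\ge1$. Applying (23) to the posterior given $G_B$, and using $\phi(b')\le4\phi(b)$ for $b'\ge b$,
$$\begin{aligned}m_{G_B}-m_Y&\le m_{G_B}-m_{(G_B,Y)}\lesssim\mathbb E\int_0^\infty\phi(B+b)\tau(b)\,db\\&\lesssim\mathbb E\Big[\phi(B)\int_0^B\tau\Big]+\int_\lambda^\infty\phi(b)\,\mathbb P(B<b)\,\tau(b)\,db.\end{aligned}$$
By (6), $\tau(Kb)\le8K^{-1/2}\tau(b)$ for $b,K\ge1$. In particular $\int_0^B\tau\le16\sqrt B\le16\lambda^{-1/2}B$.

For $b\ge\lambda$ we have $\tau(b)\le8\lambda^{-1/2}\tau(b/\lambda)$, and
$$\mathbb P(B<b)\,\tau(b/\lambda)\le\mathbb P(b/256\le B<b).$$
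If $b\le256\lambda$, this holds because $B\ge\lambda$. Otherwise it holds because $\tau(b/(256\lambda))\ge2\tau(b/\lambda)$.

The last integrand is therefore at most $C\lambda^{-1/2}\mathbb E[\phi(B)1\{B<b\le256B\}]$. Both terms are thus bounded by $C\lambda^{-1/2}\mathbb E[B\phi(B)]=C\lambda^{1/2}\Psi(\lambda)$. ∎

### B.5. Proof of Theorem 2.3

Apply Theorem 2.1 to the prior $N(0,\Lambda^{-1})$ and to every linear functional. This gives
$$\mathbb E\operatorname{Cov}(\beta\mid Y)\asymp\mathbb E(\Lambda+H)^{-1}.\tag{24}$$
We also use Pitman's identity. Conditionally on the residuals $Y-X\hat\beta$, the vector $\beta-\hat\beta$ is distributed as the flat-prior posterior centred at its mean. In particular, $\Sigma^*$ is the expected covariance of that posterior.

(a) Take $\Lambda=\delta I$ and write $\beta=Z/\sqrt\delta$. The posterior, translated by $-\beta$, has density proportional to
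$$\prod_if_i(\varepsilon_i-x_i^\top u)\exp\big(-\delta|u|^2/2-\sqrt\delta\,Z^\top u\big).$$
The product is integrable and log-concave in $u$, so it decays exponentially. As $\delta\to0$, the posterior covariance therefore converges almost surely to the flat-prior one.

The Bayes risk never exceeds the constant risk of $\hat\beta$. With Fatou's lemma, this shows that the left side of (24) converges to $\Sigma^*$, and hence that $\hat\beta$ is minimax. The right side converges to $\Gamma$, which is finite by Remark 2.4.

(b) Let $H'$ be an independent copy of $H$, built from $S_i'$. By (6), $16\min(S_i,S_i')$ is stochastically larger than $S_i$. So $\mathbb E(H+H')^{-1}\succeq\Gamma/512$. The map $A\mapsto(A^{-1}+H)^{-1}$ is operator concave, which gives
$$\mathbb E(\Gamma^{-1}+H)^{-1}\succeq\mathbb E(H'+H)^{-1}\succeq\Gamma/512.$$

Under the prior $N(0,\Gamma)$, the posterior covariance $V$ thus satisfies $\mathbb EV\succeq c\Gamma$, by (24). It also satisfies $V\preceq\Gamma$, by the Brascamp–Lieb inequality. Hence $\operatorname{tr}(LVL^\top)\ge c\operatorname{tr}(L\Gamma L^\top)$ with probability at least $c$.

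Given the data, $\tilde\theta-L\beta$ is a log-concave vector with second moment at least $\operatorname{tr}(LVL^\top)$. Its fourth moment is at most $C$ times the square of its second moment (Borell, 1974). The Paley–Zygmund inequality proves (b).

(c) Exact coverage follows from Pitman's identity. Log-concave laws have exponential tails, so the length is at most $C\log(e/\alpha)$ times the posterior standard deviation. Part (a) and Jensen's inequality bound its mean.

Conversely, apply (b) to the midpoint of any interval with the stated coverage, and let $c_1$ be the constant in (b). If $\alpha\le c_1/4$, then for some $\beta$ the interval has length at least $\sqrt{c_1w^\top\Gamma w}$ with probability at least $c_1/2$. ∎
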